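\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\ze}{\zeta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\title[Covariant mutually unbiased bases]{Covariant mutually unbiased bases\\ in prime dimension}
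\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete set of mutually unbiased bases in prime dimension $p$ is conjectured to be unique up to unitary equivalence. We prove this, for every odd prime $p$, for the sets whose symmetry group has order divisible by $p^2$. In particular, Alltop's cubic phases are the only unimodular sequences of prime length $p\geq5$ with optimal periodic ambiguity function. We also show that a vector unbiased to at least half of the standard bases belongs to one of the others. No arithmetic assumption is made on the entries. The conjecture without symmetry remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

Two unit vectors in $\CC^p$ are \emph{unbiased} if their inner product has modulus $p^{-1/2}$. Two orthonormal bases are unbiased if each vector of the first is unbiased to each vector of the second. There are at most $p+1$ pairwise unbiased bases, and a family of this size is a \emph{complete set}. We identify a basis with the set of lines spanned by its vectors.

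Throughout, $p$ is an odd prime, $\ZZ_p=\ZZ/p\ZZ$, $\ze=e^{2\pi i/p}$, and vectors are functions on $\ZZ_p$. For $c\in\ZZ_p$ we put $\ga_c(j)=\ze^{cj(j-1)/2}$. The basic existence result is due to Ivanovi\'c \cite{Iv81}, see also \cite{Al80,WF89}.

\begin{thm}
The coordinate basis $\mc B_\infty$ and the bases
\[
\mc B_c=\bigl\{p^{-1/2}\bigl(\ga_c(j)\ze^{dj}\bigr)_{j\in\ZZ_p}: d\in\ZZ_p\bigr\},\qquad c\in\ZZ_p,
\]
form a complete set.
\end{thm}

We call a complete set \emph{standard} if it is a unitary image of this one. Our subject is the following uniqueness problem. It is the unitary form of a problem on orthogonal decompositions of $\mathfrak{sl}_p(\CC)$, see \cite{BSTW07,KT94}.

\begin{conj}\label{conj:unique}
Every complete set in $\CC^p$ is standard.
\end{conj}

The conjecture is known for $p\leq5$ \cite{BWB10}, and a recent preprint proves it for $p=7$ \cite{Seven}. We do not prove it in full. We settle it, in all odd prime dimensions, for complete sets with enough symmetry. For a complete set $\mc M$, let $\Aut(\mc M)$ be the group of unitary matrices, modulo scalars, that permute its $p(p+1)$ lines. This is a finite group.

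\begin{thm}\label{thm:main}
A complete set $\mc M$ in $\CC^p$ is standard if and only if $p^2$ divides $|\Aut(\mc M)|$. In particular, $\mc M$ is standard if the $p^2$ lines outside one of its bases form an orbit of a subgroup of $\Aut(\mc M)$.
\end{thm}

The main obstacle is a group of shifts and modulations that moves the bases. Such a group reduces the problem to a single vector, but it does not force the entries of that vector to be roots of unity, or even algebraic in any evident way. The vectors in question are the optimal ones for the periodic ambiguity function
\[
A_x(a,b)=\sum_{j\in\ZZ_p}x(j+a)\ol{x(j)}\ze^{bj}.
\]
Indeed, if $x$ is unimodular, then Parseval's identity gives $\max_b|A_x(a,b)|\geq\sqrt p$ for every $a$. Alltop \cite{Al80} showed that cubic phases attain equality for all $a\neq0$ when $p\geq5$. We prove the converse.

\begin{thm}\label{thm:alltop}
Let $p\geq5$, and let $x:\ZZ_p\to\CC$ be unimodular. If $|A_x(a,b)|\leq\sqrt p$ for all $a\neq0$ and all $b$, then $x(j)=x(0)\ze^{P(j)}$ for a polynomial $P\in\FF_p[X]$ of degree three.
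\end{thm}

Both theorems rest on one statement about sequences. Let $T$ be the shift, $Ty(j)=y(j+1)$. A sequence $y:\ZZ_p\to\CC^\times$ is \emph{perfect} if
\[
\sum_{j\in\ZZ_p}\frac{y(j+b)}{y(j)}=0\qquad\text{for all }b\neq0.
\]
It is \emph{Gaussian} if $y(j)=\lambda\ga_c(j)\ze^{dj}$ with $\lambda\in\CC^\times$, $c,d\in\ZZ_p$ and $c\neq0$. Gaussian sequences are perfect. For $p\geq7$ there are other perfect sequences, even unimodular ones \cite{Bj90}.

\begin{thm}\label{thm:products}
Let $y:\ZZ_p\to\CC^\times$ and $r\in\ZZ_p$. If the pointwise products
\[
y_a=\prod_{i=0}^{a-1}T^{ri}y,\qquad 1\leq a\leq\frac{p-1}{2},
\]
are all perfect, then $y$ is Gaussian.
\end{thm}

The same method gives a criterion that involves no symmetry.

\begin{thm}\label{thm:half}
If a unit vector is unbiased to at least $(p+1)/2$ of the bases $\mc B_\infty,\mc B_0,\dots,\mc B_{p-1}$, then it spans a line of one of the remaining ones. Consequently, every family of pairwise unbiased bases that contains $(p+1)/2$ of these bases consists only of such bases.
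\end{thm}

The proofs take place at a prime above $p$, where all $p$-th roots of unity become equal to $1$. We rescale position and frequency by the same factor $\sqrt{\ze-1}$. At this scale every perfect sequence has a non-degenerate reduction, which is a truncated polynomial, and the shift gives rise to differentiation. The hypotheses above force the logarithmic derivative of this polynomial to be linear. We then lift that conclusion back to characteristic zero.

\section{Related literature}

If $y=\ze^{f}$ for a function $f:\FF_p\to\FF_p$, then $y$ is perfect exactly when $f$ is planar. Gluck \cite{Gl90}, Hiramine \cite{Hi89}, and R\'onyai and Sz\H onyi \cite{RS89} proved that planar functions on $\FF_p$ are quadratic. This yields Theorems \ref{thm:alltop} and \ref{thm:products} for sequences of $p$-th roots of unity. The new point here is that the values are arbitrary. Over fields of prime power order there are non-cubic analogues of Alltop's sequences \cite{HRG13}.

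Godsil and Roy \cite{GR09} relate the known constructions to relative difference sets and show that Alltop's construction gives the standard set. Kantor \cite{Ka12} studies complete sets through their symmetry groups and obtains many inequivalent ones in prime power dimensions. The part of Theorem \ref{thm:main} in which a group of order $p^2$ stabilizes every basis is classical \cite{BSTW07,Ka12,KT94}; we include the short argument.

Up to scaling, perfect sequences correspond to Bj\"orck's cyclic $p$-roots \cite{Bj90}. Haagerup \cite{Ha08} used Chebotar\"ev's theorem on Fourier minors to show that there are $\binom{2p-2}{p-1}$ of them, counted with multiplicity. Only $p(p-1)$ are Gaussian. Proposition \ref{prop:integral} below follows the plan of his compactness argument, with a $p$-adic norm in place of the Euclidean one. Comparing two elementary invariants of a polynomial modulo $1-\ze$ is the mechanism of Frenkel's proof of Chebotar\"ev's theorem \cite{Fr03}.

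Reduction at a prime above $p$ is also used in the solution for $p=7$ \cite{Seven}. That paper points out that an extension to larger primes would require a proof that the pair $\mc B_\infty,\mc B_0$ forces the standard set. Theorem \ref{thm:half} gives this with $(p+1)/2$ bases in place of two. It is an analogue of the theorem of R\'edei and Megyesi on directions \cite{Re73}, and its final degree count is the one of Lov\'asz and Schrijver \cite{LS81}.

\section{Background}

\subsection{Complete sets}

For an orthonormal basis $\mc B$, consider the space of traceless matrices that are diagonal in $\mc B$. It has dimension $p-1$, and the spaces belonging to unbiased bases are orthogonal for the Hilbert--Schmidt inner product. For a complete set $\mc M$, these spaces therefore form an orthogonal decomposition of the traceless matrices. This has two consequences.

\begin{lemma}\label{lem:complete}
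Let $\mc M$ be a complete set.
\begin{enumerate}
\item A matrix that is diagonal in two bases of $\mc M$ is scalar.
\item A matrix with zero diagonal in $p$ bases of $\mc M$ is diagonal in the remaining one.
\end{enumerate}
\end{lemma}

By the first statement, $\Aut(\mc M)$ acts faithfully on the lines and is finite. It preserves orthogonality, so it also permutes the bases.

Suppose that an element $U$ of order $p$ stabilizes a basis. Then either $U$ is diagonal in that basis, or it permutes its lines in a $p$-cycle. In the second case $U$ has zero diagonal in that basis, and its eigenvalues are $\lambda,\lambda\ze,\dots,\lambda\ze^{p-1}$ for some $\lambda$.

By Fourier inversion, a sequence $y:\ZZ_p\to\CC^\times$ is perfect if and only if
\begin{equation}\label{eq:perfect}
\Bigl(\sum_j y(j)\ze^{j\ell}\Bigr)\Bigl(\sum_j y(j)^{-1}\ze^{-j\ell}\Bigr)=p\qquad\text{for all }\ell\in\ZZ_p.
\end{equation}
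Hence $1/y$ is perfect whenever $y$ is. Moreover, for unimodular $y$, the vector $p^{-1/2}y$ is unbiased to $\mc B_c$ if and only if $y/\ga_c$ is perfect.

\subsection{A ring of slowly varying sequences}

Fix an extension of the $p$-adic valuation of $\QQ$ to $\CC$. Let $\mc O$ be its valuation ring, $\mm$ the maximal ideal, and $k=\mc O/\mm$ the residue field, which has characteristic $p$. Choose $\mu\in\CC$ with
\[
\mu^2=\ze-1.
\]
Then $\mu\in\mm$ and $(\ze^c-1)/\mu^2\equiv c\pmod\mm$. The identity $p=\prod_{c=1}^{p-1}(1-\ze^c)$ and Wilson's theorem give
\begin{equation}\label{eq:p}
p/\mu^{2p-2}\equiv-1\pmod\mm.
\end{equation}

We represent $\ZZ_p$ by the integers $0,1,\dots,p-1$.

\begin{defn}
Let $R$ be the ring of all sequences $j\mapsto P(\mu j)$ with $P\in\mc O[X]$.
\end{defn}

Thus $R\cong\mc O[X]/\bigl(\prod_{j=0}^{p-1}(X-\mu j)\bigr)$, and
\[
R/\mm R\cong A:=k[X]/(X^p).
\]
We write $\ol f\in A$ for the image of $f\in R$. Every value of $f$ reduces to $\ol f(0)$ modulo $\mm$. The sequences
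\[
e_m(j)=\mu^m\binom jm,\qquad 0\leq m\leq p-1,
\]
form an $\mc O$-basis of $R$ and a $\CC$-basis of the space of all sequences, and $\ol{e_m}=X^m/m!$. Call $f\in R$ \emph{primitive} if $\ol f\neq0$. Every non-zero sequence has a primitive scalar multiple: divide it by a coordinate of least valuation in this basis.

For $0\neq F\in A$, let $\ord F$ and $\deg F$ be the least and the greatest exponent in $\{0,\dots,p-1\}$ that occurs in $F$. We denote by $\tau(F)$ the coefficient of $X^{p-1}$. Since $k$ has characteristic $p$, the derivative $F\mapsto F'$ is a well-defined derivation of $A$.

\begin{lemma}\label{lem:shift}
The operator $\partial=(T-1)/\mu$ maps $R$ into $R$. For $f\in R$ we have $\ol{\partial f}=\ol f\,'$ and $\ol{Tf}=\ol f$.
\end{lemma}

\begin{proof}
We have $\partial e_0=0$. For $1\leq m\leq p-1$, Pascal's rule gives
\[
\partial e_m=e_{m-1}-\mu^{m-p}\binom pm e_{p-1},
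\]
where the last term accounts for the step from $j=p-1$ to $j=0$. By \eqref{eq:p}, its coefficient lies in $\mu^{m+p-2}\mc O\subset\mm$. This proves the claims on $\partial$, and the claim on $T$ follows from $T=1+\mu\partial$.
\end{proof}

For a sequence $f$ and $0\neq c\in\ZZ_p$, put
\[
I(f)=-\mu^{1-p}\sum_j f(j),\qquad (\mc F_cf)(\ell)=-\mu^{1-p}\sum_j f(j)\ze^{cj\ell},\qquad g_c(j)=\frac{\ze^{cj}-1}{\mu}.
\]

\begin{lemma}\label{lem:fourier}
Let $f\in R$ and $c\neq0$.
\begin{enumerate}
\item $I(f)\in\mc O$, and its residue is $\tau(\ol f)$.
\item $g_c\in R$ and $\ol{g_c}=cX$.
\item $\mc F_cf\in R$ and
\[
\ol{\mc F_cf}=\sum_{m=0}^{p-1}\tau\bigl(X^m\ol f\bigr)\frac{(cX)^m}{m!}.
\]
In particular, if $f$ is primitive, then so is $\mc F_cf$, and
\begin{equation}\label{eq:orddeg}
\ord\ol{\mc F_cf}=p-1-\deg\ol f.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I(e_m)=-\mu^{m+1-p}\binom p{m+1}$. For $m\leq p-2$ this lies in $\mm$ by \eqref{eq:p}. For $m=p-1$ it equals $-1\equiv1/(p-1)!$. This proves (1).

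The binomial theorem gives
\[
g_c=\sum_{m=1}^{p-1}\frac{(\ze^c-1)^m}{\mu^{m+1}}\,e_m.
\]
The coefficient of $e_1$ is congruent to $c$, and that of $e_m$ lies in $\mu^{m-1}\mc O$. This proves (2).

Finally, for $0\leq\ell\leq p-1$,
\[
\ze^{cj\ell}=\bigl(1+\mu g_c(j)\bigr)^\ell=\sum_{m=0}^{p-1}e_m(\ell)\,g_c(j)^m.
\]
Hence $\mc F_cf=\sum_m I(g_c^mf)\,e_m$, and (3) follows from (1) and (2).
\end{proof}

\section{Perfect sequences modulo a prime above \texorpdfstring{$p$}{p}}

We first show that every perfect sequence can be reduced.

\begin{prop}\label{prop:integral}
If $y$ is perfect and $y(0)=1$, then $y$ is a unit of $R$.
\end{prop}

\begin{proof}
Choose $\alpha,\beta\in\CC^\times$ such that $f=\alpha y$ and $g=\beta/y$ are primitive elements of $R$. Then $\alpha=f(0)$ and $\beta=g(0)$ lie in $\mc O$. By \eqref{eq:perfect}, we have the identities
\[
fg=\alpha\beta,\qquad (\mc F_1f)(\mc F_{-1}g)=\alpha\beta\,p/\mu^{2p-2}
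\]
in $R$. Suppose that $\alpha\beta\in\mm$. Then both products reduce to zero in $A$, by \eqref{eq:p}. The first one gives
\[
\ord\ol f+\ord\ol g\geq p.
\]
The second one and \eqref{eq:orddeg} give $(p-1-\deg\ol f)+(p-1-\deg\ol g)\geq p$, that is,
\[
\deg\ol f+\deg\ol g\leq p-2.
\]
These inequalities are incompatible. So $\alpha$ and $\beta$ are units of $\mc O$, and $y,1/y\in R$.
\end{proof}

\begin{defn}
Let $y$ be a non-zero scalar multiple of a unit $f$ of $R$. The \emph{symbol} of $y$ is
\[
\psi_y=\ol f\,'/\,\ol f\in A.
\]
\end{defn}

Two choices of $f$ differ by a unit of $\mc O$, so the symbol is well defined. By Lemma \ref{lem:shift}, it is the reduction of $\partial y/y$. Every perfect sequence has a symbol, by Proposition \ref{prop:integral}, and
\begin{equation}\label{eq:symbol}
\psi_{yz}=\psi_y+\psi_z,\qquad \psi_{Ty}=\psi_y,\qquad \psi_{\ga_c}=cX.
\end{equation}
The last formula is trivial for $c=0$. For $c\neq0$ it holds because $\ga_c$ is perfect and $\partial\ga_c/\ga_c=g_c$.

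For $\psi\in A$, let $D_\psi$ be the operator $F\mapsto F'+\psi F$ on $A$. The equations of a perfect sequence have the following reduction.

\begin{lemma}\label{lem:moments}
If $y$ is perfect and $\psi=\psi_y$, then
\begin{equation}\label{eq:moments}
\tau(D_\psi^m1)=\begin{cases}0,&0\leq m\leq p-2,\\ 1,&m=p-1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Normalize $y(0)=1$. For $0\leq b\leq p-1$, expanding $T^b=(1+\mu\partial)^b$ gives
\[
I(T^by/y)=\sum_{m=0}^{p-1}e_m(b)\,I(\partial^my/y).
\]
The left-hand side is $-p\mu^{1-p}$ for $b=0$ and vanishes otherwise. The indicator function of $b=0$ is
\[
\sum_{m=0}^{p-1}(-1)^m\binom bm=\sum_{m=0}^{p-1}(-\mu)^{-m}e_m(b).
\]
Comparing coefficients, we obtain
\[
I(\partial^my/y)=(-1)^{m+1}p\,\mu^{1-p-m}.
\]
By \eqref{eq:p}, the residue of this number is $0$ for $m\leq p-2$ and $1$ for $m=p-1$. On the other hand, $\partial^my/y$ reduces to $\ol y^{\,(m)}/\ol y=D_\psi^m1$. Lemma \ref{lem:fourier}(1) completes the proof.
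\end{proof}

The next proposition is the lifting step: Gaussian sequences can be recognized from their symbols.

\begin{prop}\label{prop:lift}
If $y$ is perfect and $\psi_y=c_0+cX$ with $c_0,c\in k$, then $y$ is Gaussian.
\end{prop}

\begin{proof}
Normalize $y(0)=1$. The coefficient of $X^{p-1}$ in $D_{\psi_y}^{p-1}1$ is $c^{p-1}$. By \eqref{eq:moments} it equals $1$, so $c\in\FF_p^\times$. Put $z=y/\ga_c$, a unit of $R$. By \eqref{eq:symbol} we have $\ol z\,'=c_0\ol z$. Differentiation is nilpotent on $A$, so $c_0=0$. Therefore
\[
w:=Tz/z=1+\mu\,\partial z/z\in1+\mu\mm R.
\]
It suffices to show that $w$ is constant. Indeed, $\prod_jw(j)=1$ then gives $w=\ze^d$ for some $d$, and $y(j)=\ga_c(j)\ze^{dj}$.

Suppose that $w$ is not constant. Then we can write
\[
w=w(0)(1+\mu\eps h),
\]
where $0\neq\eps\in\mm$, and $h\in R$ is primitive with $h(0)=0$. Since $\ol h\neq0$ and $\ol h(0)=0$, the degree $n=\deg\ol h$ is at least $1$.

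Define an operator on $R$ by $Mf=\partial f+\eps h\,Tf$. It reduces to differentiation, and it satisfies $(1+\mu M)f=(1+\mu\eps h)Tf$ and $M1=\eps h$. Hence, for $0\leq b\leq p-1$,
\[
Q_b:=\prod_{i=0}^{b-1}T^i(1+\mu\eps h)=(1+\mu M)^b1=1+\eps\sum_{m=1}^{p-1}e_m(b)\,M^{m-1}h.
\]
Furthermore,
\[
\frac{y(j+b)}{y(j)}=\ga_c(b)\,w(0)^b\,\ze^{cbj}\,Q_b(j).
\]
For $b\neq0$, the sum of the left-hand side over $j$ vanishes, and so does $\sum_j\ze^{cbj}$. After dividing by $\eps$, we get
\[
\sum_{m=1}^{p-1}e_m(b)\,\bigl(\mc F_cM^{m-1}h\bigr)(b)=0.
\]
This also holds for $b=0$, because $e_m(0)=0$ for $m\geq1$. It is thus an identity in $R$, and its reduction is
\begin{equation}\label{eq:linearized}
\sum_{m=1}^{p-1}\frac{X^m}{m!}\;\ol{\mc F_cM^{m-1}h}=0.
\end{equation}

The reduction of $M^{m-1}h$ is the $(m-1)$-th derivative of $\ol h$, which is zero or has degree at most $n$. By Lemma \ref{lem:fourier}(3), the $m$-th term of \eqref{eq:linearized} is therefore divisible by $X^{m+p-1-n}$. By \eqref{eq:orddeg}, the term $m=1$ has order exactly $p-n$, which is at most $p-1$. No other term can cancel it, and this contradicts \eqref{eq:linearized}.
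\end{proof}

It remains to find conditions that make a symbol linear. We give two.

\begin{lemma}\label{lem:multiples}
Let $\psi\in A$. If $a\psi$ satisfies \eqref{eq:moments} for every $a\in\FF_p^\times$, then $\psi\in k+kX$.
\end{lemma}

\begin{proof}
The expression $P_m(a)=\tau(D_{a\psi}^m1)$ is a polynomial in $a$ of degree at most $m$. Its coefficient of $a^m$ is $\tau(\psi^m)$, and $P_m(0)=0$. For $m\leq p-1$ it is determined by its values on $\FF_p$. Hence $P_m=0$ for $m\leq p-2$, and $P_{p-1}(a)=a^{p-1}$. It follows that
\[
\tau(\psi^m)=0\quad(0\leq m\leq p-2),\qquad \tau(\psi^{p-1})=1.
\]
By the binomial theorem, the same equations hold for $\theta=\psi-\psi(0)$.

Write $\theta=c_1X+c_2X^2+\dots+c_{p-1}X^{p-1}$. Then $c_1^{p-1}=\tau(\theta^{p-1})=1$. If there is a least $s\geq2$ with $c_s\neq0$, then
\[
\tau(\theta^{p-s})=(p-s)\,c_1^{p-s-1}c_s\neq0.
\]
Since $1\leq p-s\leq p-2$, this is impossible.
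\end{proof}

\begin{lemma}\label{lem:directions}
Let $\psi\in A$. If $\psi-cX$ satisfies \eqref{eq:moments} for at least $(p-1)/2$ values $c\in\FF_p$, then $\psi\in k+kX$.
\end{lemma}

\begin{proof}
Put $n=(p-1)/2$ and $D=D_\psi$, and regard $X$ as a multiplication operator on $A$. Then $DX-XD=1$ and $D_{\psi-cX}=D-cX$. We first show that
\begin{equation}\label{eq:mixed}
\tau(X^iD^\ell1)=0\qquad\text{whenever }i+\ell\leq n.
\end{equation}

Let $1\leq m\leq n$, and note that $n\leq p-2$. The polynomial $c\mapsto\tau((D-cX)^m1)$ has degree at most $m-1$, because $\tau(X^m)=0$. It has at least $n$ roots, so it is zero. By the commutation relation, the coefficient of $c^i$ in $(D-cX)^m$ equals
\[
(-1)^i\binom miX^iD^{m-i}
\]
plus a linear combination of operators $X^{i'}D^{\ell'}$ with $i'+\ell'<m$. As $\binom mi\neq0$ in $k$, induction on $m$, starting from $\tau(1)=0$, proves \eqref{eq:mixed}.

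Now suppose that $\psi$ has degree $\delta\geq2$. Let $\ell=\lfloor(p-1)/\delta\rfloor\geq1$ and $i=p-1-\ell\delta$. Since $\ell\delta\leq p-1$, the element $D^\ell1$ has degree exactly $\ell\delta$. Hence $\tau(X^iD^\ell1)\neq0$.

We have $(\ell+1)\delta\geq p$, and equality is impossible because $p$ is prime. Therefore
\[
2\ell(\delta-1)=(\ell+1)\delta-2+(\ell-1)(\delta-2)\geq p-1.
\]
This gives $i+\ell=p-1-\ell(\delta-1)\leq n$, contrary to \eqref{eq:mixed}.
\end{proof}

\section{Proofs of the main theorems and consequences}

\begin{proof}[Proof of Theorem \ref{thm:products}]
The sequence $y=y_1$ is perfect, so it has a symbol $\psi$. By \eqref{eq:symbol}, the perfect sequences $y_a$ and $1/y_a$ have symbols $a\psi$ and $-a\psi$. Lemma \ref{lem:moments} shows that $a\psi$ satisfies \eqref{eq:moments} for all $a\in\FF_p^\times$. Now apply Lemma \ref{lem:multiples} and Proposition \ref{prop:lift}.
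\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alltop}]
By Parseval's identity, the hypothesis implies $|A_x(a,b)|=\sqrt p$ for all $a\neq0$ and all $b$. By \eqref{eq:perfect}, the sequences $T^ax/x$ with $a\neq0$ are perfect. Put $y=Tx/x$. Then $T^ax/x=\prod_{i=0}^{a-1}T^iy$, and Theorem \ref{thm:products} with $r=1$ gives $y(j)=\lambda\ga_c(j)\ze^{dj}$ with $c\neq0$. Thus
\[
x(j)=x(0)\,\lambda^j\,\ze^{c\binom j3+d\binom j2},\qquad 0\leq j\leq p.
\]
Since $p\geq5$ divides $\binom p3$ and $\binom p2$, the condition $x(p)=x(0)$ yields $\lambda^p=1$. So $x/x(0)$ is $\ze$ raised to a cubic polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be multiplication by $\ze^j$, so that $TZT^{-1}=\ze Z$. The matrices $T$ and $Z$ stabilize each of $\mc B_\infty,\mc B_0,\dots,\mc B_{p-1}$, and they generate a group of order $p^2$ modulo scalars. This proves one implication.

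Conversely, suppose that $p^2$ divides $|\Aut(\mc M)|$. Choose a subgroup $G$ of order $p^2$; it is abelian. Its orbits on the $p+1$ bases have length $1$ or $p$, which leaves two cases.

\smallskip
\emph{Case 1: $G$ stabilizes every basis.} For $\mc B\in\mc M$, let $G_{\mc B}$ consist of the elements of $G$ that are diagonal in $\mc B$. This subgroup is non-trivial, since $p^2\nmid p!$. By Lemma \ref{lem:complete}(1), the subgroups belonging to different bases intersect trivially. Hence $G\cong\ZZ_p^2$, and the $G_{\mc B}$ are its $p+1$ subgroups of order $p$.

Fix a basis $\mc B\in\mc M$, a generator $U$ of $G_{\mc B}$, and $V\in G\setminus G_{\mc B}$. Then $V$ permutes the lines of $\mc B$ cyclically. After a unitary change of coordinates and a rescaling of $V$, we have $\mc B=\mc B_\infty$ and $V=T$. The diagonal matrix $U$ is not scalar and commutes with $T$ up to a scalar, so it is proportional to a non-trivial power of $Z$.

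The subgroups of order $p$ of $G$ are therefore generated by $Z$ and by $Z^{-c}T$, $c\in\ZZ_p$. These matrices have simple spectrum, and their eigenbases are $\mc B_\infty$ and $\mc B_c$. Thus $\mc M$ is standard.

\smallskip
\emph{Case 2: $G$ stabilizes one basis and permutes the other $p$ transitively.} Since $G$ is abelian, the $p$ permuted bases have a common stabilizer $\langle U\rangle$ of order $p$. If $U$ were diagonal in one of them, it would be diagonal in all of them, contrary to Lemma \ref{lem:complete}(1). So $U$ acts as a $p$-cycle on each of them. By Lemma \ref{lem:complete}(2), it is diagonal in the remaining basis.

The eigenvalues of $U$ are proportional to $1,\ze,\dots,\ze^{p-1}$. We may thus choose coordinates in which the remaining basis is $\mc B_\infty$ and $U=Z$. Every line of $\mc M$ outside $\mc B_\infty$ is spanned by a unimodular vector. After a further diagonal change of coordinates, one of them is spanned by the constant vector $1$. The basis containing this line is its orbit under $Z$, which is $\mc B_0$.

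Choose $V\in G\setminus\langle U\rangle$. Then
\[
\mc M=\{\mc B_\infty,\mc B_0,V\mc B_0,\dots,V^{p-1}\mc B_0\}.
\]
As $V$ and $Z$ commute up to a scalar and $Z^p=1$, we have $VZV^{-1}=\ze^rZ$ for some $r\in\ZZ_p$. Hence $VT^{-r}$ commutes with $Z$, and $V=\diag(y)\,T^r$ for a unimodular sequence $y$. For $1\leq a\leq p-1$, the vector
\[
V^a1=\prod_{i=0}^{a-1}T^{ri}y
\]
is unimodular and spans a line of a basis unbiased to $\mc B_0$, so it is perfect.

By Theorem \ref{thm:products}, $y(j)=\lambda\ga_c(j)\ze^{dj}$ with $c\neq0$. Consequently $V\mc B_s=\mc B_{s+c}$ for all $s\in\ZZ_p$, and $\mc M$ is standard.

\smallskip
The last assertion of the theorem follows because the length of an orbit divides the order of the group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Multiplication by $\ga_c$ fixes $\mc B_\infty$ and maps $\mc B_s$ to $\mc B_{s+c}$. The unitary Fourier matrix normalizes the group generated by $T$ and $Z$, so it permutes the $p+1$ bases; it interchanges $\mc B_0$ and $\mc B_\infty$. Using these symmetries, we may assume that $\mc B_\infty$ and $\mc B_0$ are among the bases to which the given vector is unbiased.

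The vector is then $p^{-1/2}y$, where $y$ is unimodular and perfect, and $y/\ga_c$ is perfect for at least $(p-1)/2$ values of $c$. By \eqref{eq:symbol}, the symbol of $y/\ga_c$ is $\psi_y-cX$. Lemmas \ref{lem:moments} and \ref{lem:directions} give $\psi_y\in k+kX$, and $y$ is Gaussian by Proposition \ref{prop:lift}. So $y$ spans a line of one of the $p+1$ bases, and it is not unbiased to that basis.

For the second assertion, note that lines from different bases are not orthogonal. An orthonormal basis made of such lines must therefore be one of the $p+1$ bases.
\end{proof}

We record a further case in which the pair $\mc B_\infty,\mc B_0$ determines the complete set. It contains the theorem on planar functions quoted in Section 2.

\begin{cor}
A perfect sequence of length $p$ whose values are roots of unity, of arbitrary order, is Gaussian. Hence a complete set is standard if it contains $\mc B_\infty$ and $\mc B_0$ and its lines outside $\mc B_\infty$ are spanned by vectors of roots of unity.
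\end{cor}

\begin{proof}
Normalize the sequence $y$ by $y(0)=1$. By Proposition \ref{prop:integral}, all its values are congruent to $1$ modulo $\mm$. Reduction is injective on roots of unity of order prime to $p$, so the values have $p$-power order.

For $p\nmid a$, raising these values to the $a$-th power is induced by an automorphism of a cyclotomic field. Such an automorphism preserves the equations of a perfect sequence. Thus $y^a$ is perfect, and Theorem \ref{thm:products} applies with $r=0$. The second assertion follows as in the proof of Theorem \ref{thm:half}.
\end{proof}

Finally, we indicate what is missing for a general complete set that contains $\mc B_\infty$ and $\mc B_0$. Each of its other lines is spanned by a perfect sequence, and so has a symbol. By Proposition \ref{prop:lift}, the set is standard as soon as all these symbols are linear. The problem on the Fourier pair raised in \cite{Seven} thus reduces to the following question, which we leave open.

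\begin{ques}
Does membership in a complete set containing $\mc B_\infty$ and $\mc B_0$ force the symbol of a perfect sequence to be linear?
\end{ques}

\end{document}
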